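\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\st}{\mathfrak{st}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\G}{\mathfrak G}
\newcommand{\kk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\F}{\mathcal F}
\newcommand{\tV}{\widetilde V}
\newcommand{\tv}{\tilde v}
\newcommand{\bQ}{\overline Q}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\res}{res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crlre}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Integrable modules for Steinberg Lie algebras]{Integrable modules for Steinberg Lie algebras and extended affine Lie algebras of type $A$}
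\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $A$ be any complex associative algebra of at most countable dimension and let $\st(A)$ be the universal central extension of $\fsl_\infty(A)$. We prove that the irreducible integrable $\st(A)$-modules in which each vector is killed by a corner of $\fsl_\infty(\CC)$ are exactly the irreducible subquotients of the fermionic Fock modules attached to $A$-modules with an almost invariant subspace. No grading, highest weight or finiteness of weight spaces is assumed. In particular the central characters of these modules are exactly the residues of Tate. For a quantum torus we reduce the Fock modules to finitely many formal loops and find all the levels. In each finite rank we decide, with no further condition on the module, which quantum tori admit an integrable module of non-zero level.
\end{abstract}
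\maketitle

\section{Introduction}
Extended affine Lie algebras (EALAs, for short) carry the theory of affine Kac-Moody algebras over to several loop variables, and their structure is well understood (see \cite{AABGP} and references therein). In type $A_{N-1}$, $N\ge4$, the core of an EALA is a central quotient of the Steinberg Lie algebra $\st_N(\CC_q)$ of a quantum torus \cite{BGK}. When the entries of $q$ are roots of unity these are twisted toroidal Lie algebras. For $N=\infty$ one obtains cores of locally extended affine Lie algebras \cite{MY}.

The known classifications of irreducible integrable modules begin with a finiteness assumption. Finite dimensional weight spaces are assumed by Chari \cite{Ch} for affine algebras, by Eswara Rao \cite{R} for toroidal algebras, by Chen, Li and Tan \cite{CLT} and by Eswara Rao, Sharma and Batra \cite{RSB} for toroidal and twisted toroidal EALAs, and by Huang and Zhou \cite{HZ} for irrational quantum tori in two variables. Restricted modules are studied in \cite{CLTW}, modules with bounded weights over general coordinate algebras in \cite{MNS}, and unitary highest weight modules in infinite rank in \cite{Nb}. With finite dimensional weight spaces and non-zero level one always finds a highest weight module, in which one variable behaves as the affine loop variable and the others as parameters. One would like to know how much of this picture is forced by integrability itself, what replaces it for other coordinate algebras, and which characters of the center can occur.

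In this paper we answer these questions in type $A_\infty$, for every associative coordinate algebra $A$ of at most countable dimension. Besides integrability we ask only that the module be admissible, that is, that each vector be killed by the constant traceless matrices supported on large indices. This is the admissibility of Olshanski \cite{Ol}, or the large annihilator condition of \cite{PS}, imposed on $\fsl_\infty(\CC)$ alone. Our main result, Theorem \ref{main}, says that \emph{the irreducible integrable admissible modules are exactly the irreducible subquotients of fermionic Fock modules}. A Fock module is attached to any $A$-module $H$ with a subspace $L$ such that $(L+aL)/L$ is finite dimensional for all $a\in A$. It follows that the characters of the center $HC_1(A)$ which occur are exactly the residues that Tate \cite{Ta} attached to such pairs.

For a quantum torus we show that such a pair reduces to finitely many modules $\CC((z))^d$, possibly in different directions. This determines the levels. It also describes the irreducible modules of the EALA cores $\st_N(\CC_q)$ which extend to infinite rank (Theorem \ref{torus}). We do not prove that every irreducible integrable module extends, so we do not obtain an unconditional classification in finite rank. We do prove unconditionally that $\st_N(\CC_q)$, $N\ge 3$, has an integrable module of non-zero level if and only if some subtorus of corank one is rational (Theorem \ref{finite}).

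The Fock modules are the wedge representations of Kac and Peterson \cite{KP}; see \cite{Gao} for quantum tori. What is new is that they exhaust the modules in question. The use of disjoint sets of indices to multiply double cosets comes from the unitary theory of infinite dimensional classical groups \cite{Ol,Ns,Nr}. The chains and cycles of Section \ref{s3} are familiar from the centralizer construction, for which see \cite{OS} in the case of an arbitrary coordinate algebra. Lemma \ref{garland} is a form of an identity of Garland \cite{Gar}. Section \ref{s5} adapts to vector spaces the tidy subgroups and contraction groups of \cite{Wi,BW}.

The plan of the proof is as follows. In Section \ref{s2} we give the definitions and construct the Fock modules. Unlike the algebras of \cite{RSB}, $\st(A)$ has no triangular decomposition adapted to a given module. In Section \ref{s3} we create one by adjoining a free idempotent $P$ to the coordinates, and we embed our module in a highest weight module for the larger algebra. In Section \ref{s4} we show that integrability forces $(1-P)aP$ to have finite rank, and this produces the pair $(H,L)$. In Section \ref{s5} we analyze these pairs for quantum tori. The results are assembled in Section \ref{s6}.

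\section{}\label{s2}
Throughout, $A$ is a unital associative algebra over $\CC$ of at most countable dimension, and $\NN=\{0,1,2,\dots\}$. We use Schur's lemma in Dixmier's form: a complex division algebra of at most countable dimension is $\CC$.

For $3\le N\le\infty$ let $\gl_N(A)$ be the span of the matrices $E_{ij}(a)$, and let $\fsl_N(A)$ be its derived algebra. We omit $N$ when $N=\infty$. We write $\gl_{>m}$ for the matrices supported on indices greater than $m$. The Steinberg Lie algebra $\st_N(A)$ has generators $X_{ij}(a)$, $i\ne j$, linear in $a\in A$, and relations
\[
[X_{ij}(a),X_{jl}(b)]=X_{il}(ab)\quad(i\ne l),\qquad [X_{ij}(a),X_{kl}(b)]=0\quad(j\ne k,\ i\ne l).
\]
We recall the following from \cite{KL}. The algebra $\st_N(A)$ is spanned by the $X_{ij}(a)$ and the $[X_{ij}(a),X_{ji}(b)]$. The map $X_{ij}(a)\mapsto E_{ij}(a)$ onto $\fsl_N(A)$ has central kernel $HC_1(A)$. This space consists of the sums $\sum a_s\wedge b_s$ with $\sum[a_s,b_s]=0$, modulo the elements $ab\wedge c+bc\wedge a+ca\wedge b$. Here $a\wedge b$ stands for
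\[
[X_{ij}(a),X_{ji}(b)]-[X_{ij}(1),X_{ji}(ba)],
\]
and the sum does not depend on $i,j$. For free algebras and for finite products of matrix algebras $HC_1=0$ \cite{Lo}. In particular $\fsl_N(\CC)\subset\st_N(A)$.

\begin{dfn}
An $\st_N(A)$-module is \emph{integrable} if every $X_{ij}(a)$ acts locally nilpotently. An $\st(A)$-module is \emph{admissible} if for each vector $v$ there is $m$ such that $X_{ij}(1)v=0$ for all distinct $i,j>m$.
\end{dfn}

The next lemma holds equally for $\gl_N(A)$ and the $E_{ij}(a)$, $i\neq j$.

\begin{lmma}\label{nil}
If a power of $X_{ij}(a)$ kills a generator of a cyclic module, then $X_{ij}(a)$ is locally nilpotent. In any module, the set of $a$ for which all $X_{ij}(a)$ are locally nilpotent is closed under linear combinations and products.
\end{lmma}
\begin{proof}
The first claim holds because $\operatorname{ad}X_{ij}(a)$ is nilpotent. Sums of commuting locally nilpotent operators are locally nilpotent. Finally $X_{jl}(b)+X_{il}(ab)$ is conjugate to $X_{jl}(b)$ by $\exp X_{ij}(a)$, and commutes with $X_{jl}(b)$.
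\end{proof}

\subsection{}
\begin{dfn}
A \emph{polarized module} is a pair $(H,L)$, where $H$ is a left $A$-module and $L\subset H$ is a subspace with $\dim (L+aL)/L<\infty$ for all $a\in A$.
\end{dfn}

Consider the Clifford algebra generated by $\psi_i(h)$ and $\psi_i^*(\eta)$, linear in $h\in H$ and $\eta\in H^*$, where $i$ runs over the $N$ indices. Its only non-zero anticommutators are $\{\psi_i(h),\psi_i^*(\eta)\}=\eta(h)$. Let $\F_N(H,L)$ be its module generated by a vector $\Omega$ with relations $\psi_i(L)\Omega=\psi_i^*(L^\perp)\Omega=0$. As a space it is the exterior algebra of $\bigoplus_i(H/L\oplus L^*)$. Only the multiples of $\Omega$ satisfy these relations, so an operator commuting with the Clifford algebra is a scalar. We grade the module by $\deg\psi_i=\epsilon_i=-\deg\psi_i^*$.

\begin{ppsn}\label{fock}
There are unique operators $X_{ij}(a)$ of degree $\epsilon_i-\epsilon_j$ on $\F_N(H,L)$ with
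\begin{equation}\label{comm}
[X_{ij}(a),\psi_l(h)]=\delta_{jl}\psi_i(ah),\qquad [X_{ij}(a),\psi^*_l(\eta)]=-\delta_{il}\psi^*_j(\eta a).
\end{equation}
They make $\F_N(H,L)$ an integrable $\st_N(A)$-module, admissible if $N=\infty$. If $P$ is a projection of $H$ onto $L$ and $P'=1-P$, then $HC_1(A)$ acts by the residue
\begin{equation}\label{res}
\res_{H,L}(a\wedge b)=\tr(PaP'bP)-\tr(PbP'aP).
\end{equation}
\end{ppsn}
\begin{proof}
The operator $P'aP$ has finite rank, say $P'aP=\sum h_s\otimes\eta_s$ with $h_s=P'h_s$ and $\eta_s=\eta_sP$. Since $a-P'aP$ preserves $L$, the derivation which it defines by \eqref{comm} acts on $\F_N(H,L)$ and kills $\Omega$. Adding $\sum\psi_i(h_s)\psi_j^*(\eta_s)$ gives $X_{ij}(a)$. Uniqueness and the Steinberg relations hold because a scalar of non-zero degree is zero. We have $X_{ij}(a)^d\Omega=(\sum\psi_i(h_s)\psi^*_j(\eta_s))^d\Omega=0$ for large $d$, and $X_{ij}(1)\Omega=0$. With \eqref{comm} this gives integrability and admissibility.

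By \eqref{comm} the center acts by scalars. Take the functional which is $1$ on $\Omega$ and vanishes on the images of all $\psi_i(P'h)$ and $\psi_i^*(\eta P)$. By \eqref{comm} its value on $X_{ij}(a)X_{ji}(b)\Omega$ is $\tr(PaP'bP)$, and \eqref{res} follows.
\end{proof}

We call these modules \emph{Fock modules}. Direct sums of polarized modules give tensor products of Fock modules. By a \emph{tensor module} we mean a finite, possibly empty, tensor product of copies of the module of finitely supported columns over $A$ and of the module of finitely supported rows. The columns lie in $\F_N(A,0)$ and the rows in $\F_N(A^*,A^*)$. So the product of a tensor module and a Fock module embeds in a Fock module.

Write $V\prec W$ if $V$ is a subquotient of $T\otimes W$ for some tensor module $T$. This relation is transitive. We shall use that an irreducible subquotient of a sum of submodules is a subquotient of one of them. In the same way, an irreducible subquotient of a module with an exhaustive filtration $0\subset W_0\subset W_1\subset\cdots$ is a subquotient of one of the factors.

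\section{}\label{s3}
In this section we embed an irreducible module in a highest weight module for a larger Lie algebra. Write $A=F/I$ with $F$ free on at most countably many letters. Let $Q$ be generated by $F$ and an element $P$ subject only to $P^2=P$, and put $P'=1-P$. Then $Q$ has the basis
\begin{equation}\label{basisQ}
a_0P'a_1P'\cdots P'a_r\qquad(r\ge0),
\end{equation}
where the $a_s$ are words and $a_1,\dots,a_{r-1}$ are non-empty. The algebra $B=PQP$ is free on the elements $PaP$, with $a$ a non-empty word. Let $R$ be the symmetric algebra of $B/([B,B]+\CC P)$ and let $\tau:B\to R$ be the natural map. Choose one sequence $(a_1,\dots,a_r)$, $r\ge1$, of non-empty words from each cyclic class. Then $R$ is the polynomial algebra on the $\tau(Pa_1P\cdots Pa_rP)$. By triangularity in $r$ it is also the polynomial algebra on the elements
\begin{equation}\label{basisR}
\tau(Pa_1P'a_2P'\cdots P'a_rP).
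\end{equation}

Put $\G=\gl(Q)$. For $m\ge0$ the formal sum $D_m=\sum_{j>m}\big(E_{jj}(P')-E_{jj}(P)\big)$ grades $\G$. Let $\G=\G^-_m\oplus\G^0_m\oplus\G^+_m$ according to the sign of the degree, so that
\[
\G^0_m=\gl_m(Q)\oplus\gl_{>m}(B)\oplus\gl_{>m}(P'QP').
\]
On the algebra $Y_m=R\otimes U(\gl_m(Q))$ let $\gl_m(Q)$ act by left multiplication, let $E_{jj'}(b)\in\gl_{>m}(B)$ act by $\delta_{jj'}\tau(b)$, and let $\gl_{>m}(P'QP')$ and $\G^-_m$ act by zero. Let $M_m$ be the induced $\G$-module. It is generated by the unit $1_m\in Y_m$, and $Y_m$ acts on it from the right.

For $j>m$ the operators $E_{jj}(P')$ and $-E_{jj}(P)$ kill $Y_m$ and have eigenvalues in $\NN$ on $\G^+_m$. So on $M_m$
\begin{equation}\label{signs}
E_{jj}(P')\text{ and }-E_{jj}(P)\text{ are diagonalizable with eigenvalues in }\NN,
\end{equation}
and almost all of them kill a given vector. Hence $D_{m'}$ acts on $M_m$ for $m'\ge m$ and preserves every submodule, and $\ker D_m=Y_m$. For $u\in U(\G)$ let $\pi_m(u)$ be the component of $u1_m$ in $Y_m$. Put $U=U(\gl(F))$ and $\kk_m=\gl_{>m}(\CC)$.

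\begin{ppsn}\label{hc}
The map $\pi_m:U\to Y_m$ is onto, with kernel $\kk_mU+U\kk_m$.
\end{ppsn}
\begin{proof}
The kernel contains $\kk_mU+U\kk_m$, since $\kk_m\subset\G_m^0$ kills $Y_m$.

Let $u,u'$ be products of elements $E_{ij}(x)$ which have no index greater than $m$ in common. Then
\begin{equation}\label{mult}
\pi_m(uu')=\pi_m(u)\pi_m(u').
\end{equation}
Indeed $u'1_m-\pi_m(u')$ is a sum of vectors having a non-zero eigenvalue \eqref{signs} at some index of $u'$, and $u$ does not change that eigenvalue.

For $i,i'\le m$ and distinct $j_1,\dots,j_r>m$ we claim that
\begin{align}
\pi_m\big(E_{ij_1}(a_0)E_{j_1j_2}(a_1)\cdots E_{j_ri'}(a_r)\big)&=E_{ii'}(a_0P'a_1\cdots P'a_r),\label{chain}\\
\pi_m\big(E_{j_1j_2}(a_1)E_{j_2j_3}(a_2)\cdots E_{j_rj_1}(a_r)\big)&=\tau(Pa_1P'a_2\cdots P'a_rP).\label{cycle}
\end{align}
This is clear when there is one factor. Otherwise insert $1=P+P'$ at both occurrences of each $j_s$. A term contributes to $\pi_m$ only if the two idempotents agree. At the occurrence which acts first, \eqref{signs} forces $P'$ for a row index and $P$ for a column index. In the one remaining term every factor but the last kills $1_m$. So the product acts on $1_m$ as the iterated commutator, which gives the claim. Call the products in \eqref{chain} chains and those in \eqref{cycle} cycles, the words being as in \eqref{basisQ} and \eqref{basisR}.

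Give $U/(\kk_mU+U\kk_m)$ the PBW filtration. Its $d$-th factor is a quotient of the $\kk_m$-coinvariants of $S^d(\gl(F)/\kk_m)$. If $E$ and $E_*$ are the natural and conatural $\kk_m$-modules, then $\gl(F)/\kk_m$ is a direct sum of copies of $\CC$, $E$, $E_*$ and $E\otimes E_*$, the last indexed by non-empty words. By the first fundamental theorem of invariant theory, the invariant functionals on $E^{\otimes p}\otimes E_*^{\otimes p'}$ are spanned by complete contractions. So the coinvariants are spanned by the monomials in which every index greater than $m$ that occurs does so once as a row and once as a column. Renaming these indices does not change the class of such a monomial.

Therefore $U/(\kk_mU+U\kk_m)$ is spanned by ordered products of chains and cycles on disjoint indices $j_s$, one product for each multiset of chains and cycles. By \eqref{mult}--\eqref{cycle}, $\pi_m$ maps this spanning family bijectively to a PBW basis of $Y_m$.
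\end{proof}

\subsection{}
From now until the end of Section \ref{s4}, $V$ is an irreducible integrable admissible $\st(A)$-module. We fix $0\ne v\in V$ and $m$ such that $X_{ij}(1)v=0$ for distinct $i,j>m$. We regard $V$ as a module for $\st(F)=\fsl(F)$. We extend it to $\fsl(F)+\gl(\CC)$ by
\begin{equation}\label{ext}
E_{ii}(1)w=\big(E_{ii}(1)-E_{jj}(1)\big)w\qquad(j\text{ large, depending on }w).
\end{equation}
This is well defined by admissibility, and now $\kk_mv=0$.

\begin{thm}\label{embed}
There are an irreducible quotient $\tV$ of $M_m$ and an embedding of $\fsl(F)$-modules $V\to\tV$ taking $v$ to the image $\tv$ of $1_m$. Moreover $E_{ij}(I)\tV=0$ for $i\ne j$.
\end{thm}
\begin{proof}
Let $V'=Uv$ be the $\gl(F)$-module induced from $V$, and let $\mathcal I\subset U$ be the annihilator of $v$. The ideal of $\fsl(F)$ generated by the $E_{ij}(I)$, $i\neq j$, is an ideal of $\gl(F)$, so it kills $V'$. Every finite diagonal block of $\kk_m$ acts semisimply on $U/U\kk_m$, hence on $V'$, and kills $v$. So $v\notin\kk_mV'$, and Proposition \ref{hc} gives $1\notin\pi_m(\mathcal I)$.

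Let $m'\ge m$, and let $\pr$ be the projection of $M_m$ onto $\ker D_{m'}$ along the other eigenspaces. It commutes with $\gl_{m'}(Q)$. Given $\tilde u\in U(\gl_{m'}(Q))$, Proposition \ref{hc} provides $u'\in U$ with $\pi_{m'}(u')=\tilde u$. Then $\pi_{m'}(u'u)=\tilde uu$ for all $u\in U(\gl_{m'}(F))$. By the universal property of $M_{m'}$ there is a homomorphism $M_{m'}\to M_m$ with $1_{m'}\mapsto1_m$. Applying it, we get
\begin{equation}\label{dense}
\tilde uu1_m=\pr(u'u1_m).
\end{equation}
Hence $\pi_m(\tilde uu)=\pi_m(u'u)$. As $m'$ is arbitrary, $\pi_m(U(\G)\mathcal I)=\pi_m(\mathcal I)$. So the submodule $U(\G)\mathcal I1_m$ does not contain $1_m$, and lies in a maximal submodule. Let $\tV$ be the quotient by the latter. Then $v\mapsto\tv$ defines a map $V'\to\tV$, which is injective on $V$.

Finally take $m'\geq i,j$ and $a\in I$. By \eqref{dense}, $E_{ij}(a)\tilde u\tv=\pr(E_{ij}(a)u'\tv)=0$.
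\end{proof}

We collect the properties of $\tV$. For $b\in B$ the element $\tau(b)\in R$ acts on a given vector of $M_m$ as $E_{jj}(b)$ with $j$ large. So $R$ acts on $\tV$ by endomorphisms, hence by scalars, and $\tau$ becomes a trace $B\to\CC$. For each $w\in\tV$ and all large $j,j'$ we have
\begin{equation}\label{far}
E_{jj'}(b)w=\delta_{jj'}\tau(b)w\quad(b\in B),\qquad E_{jj'}(QP')w=0.
\end{equation}
For $w=\tv$ this holds whenever $j,j'>m$.

By Lemma \ref{nil} the $E_{ij}(a)$ with $a\in F$ and $i\ne j$ are locally nilpotent on $\tV$. So are the $E_{jj'}(P)$ for distinct $j,j'>m$. The group generated by the $\exp E_{ij}(1)$ permutes the indices up to signs. Hence, again by Lemma \ref{nil}, \emph{all $E_{ij}(x)$ with $x\in Q$ and $i\ne j$ are locally nilpotent on $\tV$}. For the same reason \eqref{signs} holds on $\tV$ for \emph{every} $j\ge1$. In particular $D_0$ grades $\tV$ by $\NN$.

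\section{}\label{s4}
We now construct a polarized module from $\tV$. Let
\[
\fa=\{x\in Q\mid E_{ij}(x)\tV=0\text{ for all }i\ne j\}.
\]
This is an ideal containing $I$. Put $\bQ=Q/\fa$. We have a homomorphism $A\to\bQ$, and $\st(\bQ)$ acts on $\tV$.

\begin{lmma}\label{semiprime}
The algebra $\bQ$ has no non-zero nilpotent ideal.
\end{lmma}
\begin{proof}
Let $\fb$ be an ideal of $Q$ with $\fb^2\subset\fa$. We show that $\fb\subset\fa$. For $x\in\fa$ the operator $E_{ii}(x)$ on $\tV$ does not depend on $i$, so it commutes with $\G$ and is a scalar. Hence for $b,b'\in\fb$ the commutator $[E_{ij}(b),E_{kl}(b')]$ acts as $\delta_{jk}\delta_{il}$ times a scalar independent of the indices. Two locally nilpotent operators cannot have a non-zero scalar commutator. So $\gl(\fb)$ acts by commuting operators.

The ideal $\fn=[\G,\gl(\fb)]$ is spanned by the $E_{ij}(b)$ and the $[E_{ji}(x),E_{ij}(b)]$, where $i\ne j$, $b\in\fb$, $x\in Q$. The latter element is a combination of the conjugates of $E_{ij}(b)$ by $\exp(\pm E_{ji}(x))$. So $\fn$ acts by locally nilpotent operators. Write $\fn=\fn^-\oplus\fn^0\oplus\fn^+$ for the grading by $D_0$, whose degrees on $\G$ are $-2,0,2$. Let $\tV_d$ be the lowest non-zero component of $\tV$.

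Take $Z\in\fn^0$, supported on the first $p$ indices, and $0\neq w\in\tV_d$. Choose a second block of $p$ large indices. The block matrix $\left(\begin{smallmatrix}0&Z\\0&0\end{smallmatrix}\right)$ preserves $\tV_d$. It raises by one the eigenvalues of $\sum_{i\le p}E_{ii}(1)$, which lie in $[-d,d]$. So its $(2d+1)$-st power vanishes on $\tV_d$, and the same holds for its conjugates under $SL_\infty(\CC)$. The matrix $\left(\begin{smallmatrix}Z&0\\0&-Z\end{smallmatrix}\right)$ is a sum of three such conjugates, and they commute as operators. So its $(6d+1)$-st power vanishes on $\tV_d$. By \eqref{far} the second copy of $Z$ acts on $w$ by a scalar $\theta$. Thus $(Z-\theta)^{6d+1}w=0$, and $\theta=0$ since $Z$ is locally nilpotent.

We have shown that $Z^{6d+1}=0$ on $\tV_d$ for all $Z\in\fn^0$. By polarization any product of $6d+1$ elements of $\fn^0$ vanishes there. So some non-zero $w\in\tV_d$ is killed by $\fn^0$, and it is also killed by $\G_0^-$. For $Z\in\fn^+$ we get $\G^-_0Zw\subset\fn^0w=0$. Then $Zw$ generates a submodule lying in degrees greater than $d$, so $Zw=0$. The ideal $\fn$ kills $w$, hence all of $\tV$.
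\end{proof}

\begin{lmma}\label{garland}
For each $\xi\in P'\bQ P$ there is $k$ such that every element of $\bQ\xi$ is a root of a polynomial of degree $k+1$ without constant term.
\end{lmma}
\begin{proof}
Lift $\xi$ to $P'QP$. Choose $k$ with $E_{jj'}(\xi)^{k+1}\tv=0$ for distinct $j,j'>m$. One $k$ serves for all such pairs, because $\kk_m\tv=0$. Let $x\in Q$ and $c=PxP'$, and put
\[
e=E_{j'j}(c),\qquad f_s=E_{jj'}\big(\xi(c\xi)^s\big),\qquad\tau_s=\tau\big((c\xi)^{s+1}\big).
\]
The $f_s$ commute, and we have $e\tv=0$, $[e,f_s]\tv=\tau_s\tv$ and $[[e,f_s],f_{s'}]=-2f_{s+s'+1}$. So on polynomials in the $f_s$ applied to $\tv$, the element $e$ acts as
\[
\sum_s\tau_s\frac{\partial}{\partial f_s}-\sum_{s,s'}f_{s+s'+1}\frac{\partial^2}{\partial f_s\partial f_{s'}}.
\]
Hence $0=e^kf_0^{k+1}\tv=\sum_{s\le k}\lambda_sf_s\tv$, where $\lambda_k=(-1)^kk!\,(k+1)!$ and the $\lambda_s$ do not depend on $j,j'$. Put $z=\sum\lambda_s\xi(c\xi)^s=\sum\lambda_s\xi(x\xi)^s\in P'QP$.

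Let $w\in\tV=U(\G)\tv$ and $i\ne l$. For large distinct $j,j'$ we now have $E_{jj'}(z)w=0$. Also $E_{ij}(P')w=E_{j'l}(P)w=0$ by \eqref{signs}. So $w$ is killed by
\[
E_{il}(z)=[E_{ij}(P'),[E_{jj'}(z),E_{j'l}(P)]].
\]
Thus $z\in\fa$, and $xz\in\fa$ is the required equation for $x\xi$.
\end{proof}

\begin{ppsn}\label{socle}
The space $P'\bQ P$ lies in the socle of $\bQ$.
\end{ppsn}
\begin{proof}
Take $\xi$ and $k$ as above. A ring with a non-zero nil one-sided ideal of bounded index has a non-zero nilpotent ideal \cite[Lemma 1.1]{He}. So by the two lemmas every non-zero left ideal inside $\bQ\xi$ contains an algebraic element which is not nilpotent, hence a non-zero idempotent. Also $\bQ\xi$ cannot contain $k+1$ non-zero orthogonal idempotents: a combination of them with distinct non-zero coefficients would contradict Lemma \ref{garland}.

Take as many non-zero orthogonal idempotents $e_1,\dots,e_p\in\bQ\xi$ as possible, with sum $e$. If $\bQ\xi(1-e)$ contained an idempotent $f\ne0$, we could add $(1-e)f$ to the list. So $\bQ\xi=\bigoplus\bQ e_s$. If a proper left subideal of $\bQ e_s$ contained an idempotent $f\ne0$, we could replace $e_s$ by $e_sf$ and $e_s-e_sf$. So each $\bQ e_s$ is a minimal left ideal.
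\end{proof}

\subsection{}
We recall the structure of the socle of an algebra without nilpotent ideals \cite[Chapter IV]{Ja}. Let $H_\alpha=\bQ e_\alpha$, with $e_\alpha$ idempotent, represent the isomorphism classes of minimal left ideals, and put $H_\alpha^\vee=e_\alpha\bQ$. The division algebra $e_\alpha\bQ e_\alpha$ is $\CC$, and multiplication is a non-degenerate pairing $H_\alpha^\vee\times H_\alpha\to\CC$. The socle is $J=\bigoplus J_\alpha$, where $J_\alpha\cong H_\alpha\otimes H^\vee_\alpha$. The ideal $J_\alpha$ acts by finite rank operators on $H_\alpha$ and by zero on the other $H_\beta$.

For $c\in P\bQ P'$, $z\in P'\bQ P$ and distinct $i,j>m$ we have
\[
[X_{ij}(c),X_{ji}(z)]\tv=\langle c,z\rangle\tv,
\]
where $\langle c,z\rangle$ is $\tau(cz)$ computed on lifts to $PQP'$ and $P'QP$. As $\tau$ is a trace, $\langle c,b'zb\rangle=\langle bcb',z\rangle$ for $b\in P\bQ P$ and $b'\in P'\bQ P'$.

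Suppose $P'J_\alpha P\ne0$. Choose $h\in PH_\alpha$, $\eta\in H^\vee_\alpha P$, $h'\in P'H_\alpha$ and $\eta'\in H^\vee_\alpha P'$ with $\eta(h)=\eta'(h')=1$. Put $c_0=h\otimes\eta'$ and $z_0=h'\otimes\eta$. Then $X_{ij}(c_0)$ and $X_{ji}(z_0)$ generate an $\fsl_2$ which acts integrably and has $\tv$ as a highest weight vector. So $\mu_\alpha=\langle c_0,z_0\rangle$ lies in $\NN$. Any $z=g\otimes\zeta\in P'J_\alpha P$ equals $(g\otimes\eta')z_0(h\otimes\zeta)$. Therefore
\[
\langle c,z\rangle=\langle(h\otimes\zeta)c(g\otimes\eta'),z_0\rangle=\mu_\alpha\zeta(cg)=\mu_\alpha\tr_{H_\alpha}(cz).
\]
Summing over these $\alpha$, we define
\[
H=\bigoplus_\alpha H_\alpha^{\oplus\mu_\alpha},\qquad L=PH.
\]
By Proposition \ref{socle} every element of $P'\bQ P$ has finite rank on $H$. So $(H,L)$ is a polarized module for $\bQ$, hence for $A$, and
\begin{equation}\label{trace}
\langle c,z\rangle=\tr_H(cz)\qquad(c\in P\bQ P',\ z\in P'\bQ P).
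\end{equation}

\begin{ppsn}\label{corner}
Let $\fs$ be the copy of $\st(\bQ)$ on the indices greater than $m$, and form $\F(H,L)$ on the same indices. Then $\tv\mapsto\Omega$ defines an isomorphism $U(\fs)\tv\cong U(\fs)\Omega$.
\end{ppsn}
\begin{proof}
It is enough to show that $\hat v=(\tv,\Omega)\in\tV\oplus\F(H,L)$ generates an irreducible $\fs$-module. Grade $\bQ$, and with it $\fs$, by placing $P'\bQ P$ in degree $1$, $P\bQ P'$ in degree $-1$, and $P\bQ P+P'\bQ P'$ in degree $0$. The $X_{ij}(x)$ of degree at most $0$ kill $\hat v$. For $c,z$ as in \eqref{trace}, the element $[X_{ij}(c),X_{ji}(z)]$ multiplies both $\tv$ and $\Omega$ by $\tr_H(cz)$. Hence $\fs^{\le0}$ preserves the line $\CC\hat v$, and $U(\fs)\hat v=U(\fs^{>0})\hat v$.

Since $J^2=J$, the subalgebra generated by the $X_{ij}(J)$ is an ideal of $\fs$. By Proposition \ref{socle} it contains $\fs^{>0}$. A finite subset of $J$ lies in a graded subalgebra $C$ which is a finite product of matrix algebras. To see this, enlarge the relevant finite dimensional subspaces of $PH_\alpha$ and $H_\alpha^\vee P$, and of $P'H_\alpha$ and $H_\alpha^\vee P'$, until they are in perfect duality.

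So a given non-zero $w\in U(\fs)\hat v$ lies in $U(\mathfrak c)\hat v$, where $\mathfrak c$ is the image of some $\st_p(C)$ with $p$ finite. This is a finite dimensional graded semisimple Lie algebra, and its parabolic subalgebra $\mathfrak c^{\le0}$ preserves $\CC\hat v$. Thus $U(\mathfrak c)\hat v$ is an integrable highest weight module. It is irreducible, and so $\hat v\in U(\mathfrak c)w$.
\end{proof}

\section{}\label{s5}
In this section $A=\CC_q$ is the quantum torus with generators $t_1^{\pm1},\dots,t_n^{\pm1}$ and relations $t_it_j=q_{ij}t_jt_i$. Its monomials satisfy $t^rt^s=q(r,s)t^st^r$ for $r,s\in\ZZ^n$. The central element $K(r)=t^r\wedge(t^r)^{-1}$ is additive in $r$. A module has \emph{level} $\ell$ if each $K(r)$ acts by the scalar $\ell(r)$.

By a \emph{direction} we mean a surjective homomorphism $\nu:\ZZ^n\to\ZZ$. We call $\nu$ \emph{rational} if $q(r,s)$ is a root of unity for all $r,s\in\ker\nu$. This holds exactly when the subtorus spanned by the $t^r$, $r\in\ker\nu$, has a non-zero finite dimensional module. All irreducible modules of that subtorus then have the same dimension $d(\nu)$. If $n\ge3$ and the $q_{ij}$, $i<j$, are multiplicatively independent, no direction is rational.

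\begin{dfn}
Let $\nu$ be a direction and $z=t^s$ with $\nu(s)=1$. A \emph{formal loop} of direction $\nu$ and rank $d\geq1$ is a $\CC_q$-module structure on $H=\CC((z))^d$ in which $z$ acts by multiplication and the $t^r$, $r\in\ker\nu$, preserve $L=\CC[[z]]^d$.
\end{dfn}

A formal loop is a polarized module, and by \eqref{res} its Fock module $\F_N(H)$ has level $d\nu$. The subtorus acts on $L/zL$, so $\nu$ is rational and $d(\nu)$ divides $d$. Conversely a non-zero finite dimensional module $M$ for the subtorus gives the formal loop $M((z))$. When all $q_{ij}=1$, a formal loop of rank one is a homomorphism $\CC_q\to\CC((z))$.

Let $(H,L)$ be a polarized module. A \emph{lattice} is a subspace $X$ such that $(X+L)/(X\cap L)$ is finite dimensional. Lattices are closed under sums, intersections and multiplication by monomials. For a finite set $S\subset\ZZ^n$ containing $0$ put
\[
f_S(X)=\dim\Big(\sum_{r\in S}t^rX\Big)\Big/X,\qquad g_S(X)=\dim X\Big/\bigcap_{r\in S}t^rX.
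\]

\begin{lmma}\label{submod}
In a family of lattices closed under these three operations, the lattices minimizing $f_S$ are again closed under them. The same holds for $g_S$.
\end{lmma}
\begin{proof}
Monomials commute up to scalars, so $f_S(t^rX)=f_S(X)$. Counting dimensions gives $f_S(X+Y)+f_S(X\cap Y)\le f_S(X)+f_S(Y)$. Both facts also hold for $g_S$.
\end{proof}

For $S$ consisting of $0$ and the standard basis vectors with both signs, we write $f,g$ for $f_S,g_S$, and we put $\sigma X=\sum_St^rX$ and $\sigma'X=\bigcap_St^rX$.

\begin{dfn}
A \emph{reduced module} is a $\CC_q$-module $H$ with an increasing chain of subspaces $L_j$, $j\in\ZZ$, such that
\begin{enumerate}
\item $\dim L_{j+1}/L_j<\infty$, $\sigma L_j\subset L_{j+1}$ and $H=\bigcup L_j=\varprojlim H/L_j$;
\item no $L_j$ contains a non-zero submodule or lies in a proper submodule.
\end{enumerate}
\end{dfn}

The $L_j$ define a topology in which they are open and linearly compact. A subset is \emph{bounded} if it lies in some $L_j$. An \emph{open lattice} is a subspace lying between two of the $L_j$.

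\begin{lmma}\label{reduce}
Every polarized module has lattices $L_j$, $j\in\ZZ$, with $\sigma L_j=L_{j+1}$ and $\sigma'L_j=L_{j-1}$. The spaces $H_+=\bigcup L_j$ and $H_-=\bigcap L_j$ are submodules, and $\widehat H=\varprojlim H_+/L_j$ is reduced.
\end{lmma}
\begin{proof}
From $\sigma\sigma'X\subset X\subset\sigma'\sigma X$ we get $f(\sigma'X)\le g(X)$ and $g(\sigma X)\le f(X)$. So $f$ and $g$ have the same minimum. If $X$ minimizes $f$, then $L_0=\sigma X$ minimizes both. By Lemma \ref{submod} so do $L_j=\sigma^jL_0$ and $L_{-j}=(\sigma')^jL_0$. For lattices minimizing both functions the two inclusions above are equalities, by dimension. This proves the first claim, and shows that $H_\pm$ are submodules. The same relations hold for the closures of the $L_j$ in $\widehat H$. So a submodule lying in one of them lies in all, and a submodule containing one of them contains all.
\end{proof}

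\begin{lmma}\label{split}
Let $H$ be reduced and $y=t^r$. Consider the submodules
\[
H'=\{h\mid\{y^ih\}_{i\ge0}\text{ is bounded}\},\qquad H''=\{h\mid y^{-i}h\to0\text{ as }i\to\infty\}.
\]
Then $H=H'\oplus H''$ topologically, and both summands are reduced. If $H=H'$, some open lattice satisfies $yX\subset X$. If $H=H''\ne0$, some open lattice satisfies $yX\supsetneq X$.
\end{lmma}
\begin{proof}
Let $X$ minimize $\dim(X+yX)/X$ among open lattices, with minimum $k$. Put $X_+=\bigcap_{i\ge0}y^{-i}X$ and $X_-=\bigcap_{i\ge0}y^iX$.

Let $h\in X\cap H'$ and $M=\CC[y]h$. Then $X+M$ is an open lattice. By minimality the surjection $(X+yX)/X\to(X+yX+M)/(X+M)$ is bijective. So $yX\cap M\subset X$, and by induction $y^ih\in X$ for all $i\geq0$. Thus $X\cap H'=X_+$. If $h\in H'\cap H''$, then $y^{-i}h\in X_+$ for large $i$, and so $h\in X$. Hence the submodule $H'\cap H''$ is bounded, and therefore zero.

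By Lemma \ref{submod} every $Z=\bigcap_{-a\le i\le b}y^{-i}X$ is also minimal, so $\dim Z/(Z\cap y^{-1}Z)=k$. The relative dimension of $Z$ and $yZ$ is the same for all lattices, so $k'=\dim Z/(Z\cap yZ)$ does not depend on $a,b\geq0$ either. Thus $Z$ has codimension $ak'+bk$ in $X$. It follows that
\[
X=\bigcap_{0\le i\le a}y^iX+\bigcap_{0\le i\le b}y^{-i}X
\]
for all $a,b$. By linear compactness $X=X_-+X_+$.

The operator $z=y^{-1}$ is injective on the linearly compact space $X_-$, hence surjective on its continuous dual. The $z$-torsion of that dual is therefore a divisible $\CC[z]$-module. So it has a complement, and $z$ is bijective on the complement. Dually $X_-$ is the sum of a subspace on which $z^i\to0$ and a subspace on which $z$ is bijective. These lie in $H''$ and $H'$ respectively. We conclude that $X=(X\cap H')\oplus(X\cap H'')$, and then $H=H'\oplus H''$ because $H$ is reduced.

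The lattices $\sigma^jX$ and $(\sigma')^jX$ split in the same way. Their union is $H$ and their intersection is $0$, since both are submodules. By linear compactness they define the topology. So the sum is topological, and these chains make $H'$ and $H''$ reduced. If $H=H'$, then $X=X_+$. If $H=H''\ne0$, then $X=X_-\ne0=X_+$. This gives the last two claims.
\end{proof}

\begin{ppsn}\label{loops}
A reduced module is a finite topological direct sum of formal loops.
\end{ppsn}
\begin{proof}
Let $\kappa(H)$ be the minimum of $f$ on open lattices. It is positive if $H\ne0$. Intersecting a lattice with $H'$ and projecting it to $H''$ shows that $\kappa(H)\ge\kappa(H')+\kappa(H'')$. So by induction we may assume that $H\ne0$ and that for every $r$ one summand in Lemma \ref{split} vanishes.

Let $\ell(r)=\dim X/(X\cap t^rX)-\dim t^rX/(X\cap t^rX)$. This is additive in $r$ and independent of the open lattice $X$. Suppose $\ell(r)\ge0$. By Lemma \ref{split} all forward orbits of $t^r$ are bounded and $t^r$ preserves some open lattice. Hence $\sum_{i\ge0}(t^r)^iZ$ is an open lattice whenever $Z$ is. Apply this in turn to a finite set of generators of the monoid $\{r\mid\ell(r)\ge0\}$. We obtain an open lattice $X$ preserved by all $t^r$ with $\ell(r)\ge0$.

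As $X$ is not a submodule, $\ell\ne0$. Write $\ell=d\nu$ with $d\geq1$ and $\nu$ a direction, and let $z=t^s$ with $\nu(s)=1$. Then $\bigcap z^iX$ and $\bigcup z^iX$ are submodules, so they are $0$ and $H$. By linear compactness $X=\varprojlim X/z^iX\cong\CC[[z]]^d$, and $H\cong\CC((z))^d$.
\end{proof}

\begin{ppsn}\label{fockloops}
For every polarized module $(H,L)$ there are formal loops $H_1,\dots,H_p$, $p\geq0$, with the following property. If $N$ is finite and $W\prec\F_N(H,L)$ is irreducible, then $W\prec\F_N(H_1)\otimes\dots\otimes\F_N(H_p)$.
\end{ppsn}
\begin{proof}
For finite $N$ the Fock module does not change when $L$ is replaced by another lattice. Indeed, if $h\notin L$, then $\psi_1(h)\cdots\psi_N(h)\Omega$ is a vacuum vector for $L\oplus\CC h$. Next let $M\subset H$ be a submodule. The uniqueness in Proposition \ref{fock} gives the following three facts.
\begin{enumerate}
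\item[(a)] If $L\subset M$, the $\psi_i(M)$ and $\psi_i^*(H^*)$ generate from $\Omega$ a submodule $\F_N(M,L)$. Applying the $\psi_i(H)$ to it, we see that $\F_N(H,L)$ is a sum of quotients of modules $T\otimes\F_N(M,L)$, with $T$ a tensor module.
\item[(b)] If $M\subset L$, the $\psi_i(H)$ and $\psi_i^*(M^\perp)$ generate from $\Omega$ a submodule $\F_N(H/M,L/M)$. Applying the $\psi_i^*(H^*)$, we see that $\F_N(H,L)$ is a sum of quotients of modules $T\otimes\F_N(H/M,L/M)$.
\item[(c)] If $M+L=H$, then $\F_N(M,M\cap L)$ is the quotient of $\F_N(H,L)$ by the images of the $\psi_i^*(M^\perp)$.
\end{enumerate}
Take $L=L_0$ as in Lemma \ref{reduce}. Apply (a) to $H_+\subset H$, (b) to $H_-\subset H_+$ and (c) to $H_+/H_-\subset\widehat H$. Then use Proposition \ref{loops}.
\end{proof}

\section{Description of modules for $\st(A)$}\label{s6}
We return to an arbitrary algebra $A$ of at most countable dimension.

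\begin{thm}\label{main}
The irreducible integrable admissible $\st(A)$-modules are exactly the irreducible subquotients of the Fock modules $\F(H,L)$ of polarized $A$-modules. If such a module has a non-zero vector killed by $\fsl(\CC)$, it is isomorphic to the submodule of some $\F(H,L)$ generated by $\Omega$.
\end{thm}
\begin{proof}
Subquotients of Fock modules are integrable and admissible by Proposition \ref{fock}. Conversely take $V$, $v$ and $m$ as in Section \ref{s3}. Let $\iota$ be the endomorphism $X_{ij}(a)\mapsto X_{i+m,j+m}(a)$ of $\mathfrak g=\st(A)$, and let $V^\iota$ be $V$ with $\mathfrak g$ acting through $\iota$. By Theorem \ref{embed} and Proposition \ref{corner}, the submodule $W\subset V^\iota$ generated by $v$ is isomorphic to $U(\mathfrak g)\Omega\subset\F(H,L)$. For $m=0$ this is the last claim.

Next, $V$ embeds in $V^\iota$. Indeed the action \eqref{ext} of $\gl(\CC)$ integrates, so finitary permutations act on $V$ compatibly with their action on indices. If $\kk_pw=0$, send $w$ to $gw$, where $g$ is any finitary permutation with $g(i)=i+m$ for $i\le p$. This does not depend on $p$ or $g$, and it is an injective homomorphism $V\to V^\iota$.

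Put $W_0=W$ and $W_d=W_{d-1}+\mathfrak gW_{d-1}$, using the original action. This is an exhaustive filtration of $V^\iota$, and $W_d/W_{d-1}$ is a quotient of $(\mathfrak g/\iota\mathfrak g)^{\otimes d}\otimes W$. For $i\le m$ the spaces $\bigoplus_{j>m}X_{ji}(A)$ and $\bigoplus_{j>m}X_{ij}(A)$ are the modules of columns and of rows for $\iota\mathfrak g$. All the other spanning elements of $\mathfrak g$ are invariant modulo $\iota\mathfrak g$. So $(\mathfrak g/\iota\mathfrak g)^{\otimes d}$ is a sum of quotients of tensor modules. Since $V$ is irreducible, $V\prec W$. Hence $V$ is a subquotient of some $T\otimes\F(H,L)$, which embeds in a Fock module.
\end{proof}

Every non-zero module has an irreducible subquotient, so we obtain the following.

\begin{crlre}
A linear form on $HC_1(A)$ is the central character of a non-zero integrable admissible $\st(A)$-module if and only if it is the residue $\res_{H,L}$ of a polarized module.
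\end{crlre}

For quantum tori the theorem takes a more explicit form.

\begin{thm}\label{torus}
Let $\CC_q$ be any quantum torus and let $3\le N<\infty$.
\begin{enumerate}
\item Let $V$ be an irreducible integrable admissible $\st(\CC_q)$-module. There are formal loops $H_1,\dots,H_p$, independent of $N$, such that every irreducible $\st_N(\CC_q)$-subquotient of $V$ is a subquotient of
\begin{equation}\label{form}
T\otimes\F_N(H_1)\otimes\dots\otimes\F_N(H_p)
\end{equation}
for some tensor module $T$.
\item An irreducible $\st_N(\CC_q)$-module which embeds in some integrable admissible $\st(\CC_q)$-module is a subquotient of a module \eqref{form}. If no direction is rational, it has only finitely many $\fsl_N(\CC)$-weights.
\item The levels of the non-zero integrable admissible $\st(\CC_q)$-modules form the subgroup of $\operatorname{Hom}(\ZZ^n,\ZZ)$ generated by the $d(\nu)\nu$ with $\nu$ rational.
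\end{enumerate}
\end{thm}
\begin{proof}
Part (1) follows from Theorem \ref{main} and Proposition \ref{fockloops}. For (2), let $w\neq0$ lie in the given irreducible module. Any irreducible quotient of $U(\st(\CC_q))w$ still contains that module, so (1) applies. Without rational directions there are no formal loops, so $p=0$. For (3), the level of \eqref{form} is $\sum d_i\nu_i$, where the $\nu_i$ are rational and $d(\nu_i)$ divides $d_i$. Every such sum is the level of a Fock module, and these sums form a group since $\nu$ and $-\nu$ have the same kernel.
\end{proof}

Whether a non-zero level occurs at all can be decided in every rank, with no assumption of admissibility or of extension to infinite rank. The proof is a computation of the kind used for Steinberg symbols.

\begin{thm}\label{finite}
Let $3\le N\le\infty$, and let $V\ne0$ be an integrable $\st_N(\CC_q)$-module of level $\ell\ne0$. Then $\ell=d\nu$ for a direction $\nu$ and an integer $d\ge1$, and $q(r,s)^d=1$ for all $r,s\in\ker\nu$. Consequently $\st_N(\CC_q)$ has a non-zero integrable module of non-zero level if and only if some direction is rational.
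\end{thm}
\begin{proof}
Let $u$ be a non-zero multiple of $t^r$. Then $X_{ij}(u)$ and $X_{ji}(u^{-1})$ generate an $\fsl_2$ acting integrably, with coroot $h+K(r)$, where $h=[X_{ij}(1),X_{ji}(1)]$. So $\ell$ takes integer values, and $\ell=d\nu$. Put
\[
w_{ij}(u)=e^{X_{ij}(u)}e^{-X_{ji}(u^{-1})}e^{X_{ij}(u)},\qquad g_{ij}(r)=w_{ij}(t^r)w_{ij}(1)^{-1}.
\]
Computing in $SL_2(\CC)$ gives $w_{ij}(cu)=w_{ij}(u)c^{-h-\ell(r)}$ for $c\in\CC^\times$.

Say that an invertible operator on $V$ has type $(u_1,u_2,\dots)$ if it conjugates each $X_{kl}(a)$ to $X_{kl}(u_kau_l^{-1})$. Two automorphisms of a perfect Lie algebra which agree modulo the center are equal. So a matrix computation shows that $g_{ij}(r)$ has the type with $u_i=t^r$, $u_j=(t^r)^{-1}$ and all other entries $1$. If $\gamma$ has a scalar type $(c_1,c_2,\dots)$ and $c=c_i/c_j$, then
\begin{equation}\label{symbol}
\gamma g_{ij}(r)\gamma^{-1}=w_{ij}(ct^r)w_{ij}(c)^{-1}=c^{-\ell(r)}g_{ij}(r).
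\end{equation}

Let $r,s\in\ker\nu$ and $\nu(p)=1$. Put $g_1=g_{12}(r)$, $g_2=g_{13}(s)$ and $g_3=g_{12}(p)$, and write $[g,g']=gg'g^{-1}(g')^{-1}$. The operators $\gamma_i=[g_3,g_i]$, $i=1,2$, have scalar types, and $\gamma=[g_1,g_2]$ has type $(q(r,s),1,1,\dots)$. By \eqref{symbol}, $\gamma_1$ and $\gamma_2$ commute with $g_1$ and $g_2$, and conjugate $g_3$ to multiples of itself. So they commute with each other. Hence
\[
g_3\gamma g_3^{-1}=[\gamma_1g_1,\gamma_2g_2]=\gamma.
\]
Comparing with \eqref{symbol} gives $q(r,s)^d=1$. Conversely, a rational direction has a formal loop, and its Fock module has non-zero level.
\end{proof}

\begin{rmk}
Let $V$ be an irreducible integrable admissible module for $\st(\CC_q)$ extended by the degree derivations, on which these act diagonalizably. It is cyclic over $\st(\CC_q)$, so it has an irreducible quotient $\overline V$, to which Theorem \ref{main} applies. As in \cite{RSB}, sending a vector $w$ of degree $r$ to $\bar w\otimes t^r$ embeds $V$ in the loop module $\overline V\otimes\CC[\ZZ^n]$.

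The pair $(H,L)$ in Theorem \ref{main} is not unique, and we have not decided when two subquotients are isomorphic. The proof uses infinitely many indices in an essential way in Proposition \ref{hc}.
\end{rmk}

\end{document}
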